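\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rest}{{\lfloor}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Odd homogeneous kernels and rectifiability in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\C$ be a Borel set of positive and finite length. Chousionis, Mateu, Prat and Tolsa proved that $E$ is rectifiable if the permutations of the kernel $x^{2n-1}/|z|^{2n}$ are integrable on $E$. We prove this for every non-zero real odd $C^2$ kernel of homogeneity $-1$, using only the positive part of the permutations. For an open set of kernels, containing all non-zero ones with non-negative permutations, we deduce that $L^2$-boundedness is equivalent to that of the Cauchy transform for all measures with linear growth, and so implies rectifiability. We also find a necessary condition for boundedness to imply rectifiability, and show that it is not sufficient. In particular, the implication fails for $x^3/|z|^4+tx/|z|^2$ whenever $-101/100\le t\le-1/2$.
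\end{abstract}
\maketitle

\section{Introduction}

Let $\KK$ be the space of real $C^2$ functions on $\C\setminus\{0\}$ which are odd and homogeneous of degree $-1$. We write $z=x+iy$ and $\Omega_K(\theta)=K(e^{i\theta})$, and give $\KK$ the norm $\|K\|=\|\Omega_K\|_{C^2}$. For $K\in\KK$ and a positive Radon measure $\mu$, set
$$T_{K,\ve}(f\mu)(z)=\int_{|z-w|>\ve}K(z-w)f(w)\,d\mu(w).$$
The operator $T_K$ is bounded in $L^2(\mu)$ if these truncations are bounded uniformly in $\ve>0$. The measure $\mu$ has linear growth if
$$\Theta(\mu):=\sup_{z\in\C,\,r>0}\frac{\mu(B(z,r))}r<\infty,$$
where balls are closed. A set is rectifiable if countably many Lipschitz graphs cover $\HH^1$-almost all of it. We call $K$ \emph{good} if every Borel set $E$ with $0<\HH^1(E)<\infty$ such that $T_K$ is bounded in $L^2(\HH^1\rest E)$ is rectifiable.

The basic tool for finding good kernels is symmetrization. The permutations of $K$ at three distinct points are
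\begin{multline*}
p_K(z_1,z_2,z_3)=K(z_1-z_2)K(z_1-z_3)\\+K(z_2-z_1)K(z_2-z_3)+K(z_3-z_1)K(z_3-z_2).
\end{multline*}
For $K=x/|z|^2$ or $y/|z|^2$, Melnikov's identity \cite{Me} takes the form $p_K=c^2/4$, where the Menger curvature $c$ is the inverse of the circumradius of the three points. We denote by $c^2(\mu)$ and $p_K^+(\mu)$ the integrals of $c^2$ and of $\max(p_K,0)$ with respect to $\mu^3=\mu\times\mu\times\mu$. Melnikov and Verdera \cite{MV} related $c^2(\mu)$ to the Cauchy transform, whose kernel is $1/z$. Mattila, Melnikov and Verdera \cite{MMV} then showed that the Cauchy transform is bounded with respect to a $1$-dimensional Ahlfors-David regular (AD-regular) measure exactly when the measure is uniformly rectifiable. For sets of finite length one has the theorem of David and L\'eger.

\begin{theorem}[\cite{Le}]\label{DL}
A Borel set $E\subset\C$ with $\HH^1(E)<\infty$ and $c^2(\HH^1\rest E)<\infty$ is rectifiable.
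\end{theorem}

Chousionis, Mateu, Prat and Tolsa \cite{CMPT} showed that the kernels $x^{2n-1}/|z|^{2n}$ have non-negative permutations, that Theorem \ref{DL} holds with these permutations in place of $c^2$, and hence that these kernels are good. They asked for a description of all good kernels. Chunaev \cite{Ch} treated certain combinations of two such kernels, again with non-negative permutations. Later work has concentrated on the family
$$k_t(z)=\frac{x^3}{|z|^4}+t\,\frac{x}{|z|^2},\qquad t\in\R,$$
whose permutations change sign when $-2<t<0$. Chunaev, Mateu and Tolsa proved that $k_t$ is nevertheless good for $t<-\sqrt2$ \cite{CMT1} and for $t>-t_0$, with an unspecified $t_0>0$ \cite{CMT2}. The second result rests on inequality \eqref{main} below for the kernel $k_0$, which they obtain by a corona decomposition. On the other hand, $k_{-1}$ and $k_{-3/4}$ are not good, by examples of Huovinen \cite{H} and of Jaye and Nazarov \cite{JN}. See \cite{MP} for an extension of the latter example and \cite{CLZ} for a recent account of the problem.

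Our main theorem requires no special form of the kernel.

\begin{theorem}\label{thmA}
Let $K\in\KK$ be any non-zero kernel. Every finite measure $\mu$ with linear growth satisfies
\begin{equation}\label{main}
c^2(\mu)\le C(K)\bigl(p_K^+(\mu)+\Theta(\mu)^2\mu(\C)\bigr).
\end{equation}
Moreover, for a Borel set $E$ with $0<\HH^1(E)<\infty$,
\begin{enumerate}
\item[(i)] if $p_K^+(\HH^1\rest E)<\infty$, then $E$ is rectifiable;
\item[(ii)] if $p_K\ge0$ and $T_K$ is bounded in $L^2(\HH^1\rest E)$, then $E$ is rectifiable.
\end{enumerate}
\end{theorem}

Statement (ii) applies, for instance, to some kernels supported in an arbitrarily thin cone; see Remark \ref{examples}. For AD-regular sets and kernels with positive permutations, rectifiability was obtained in unpublished work of Mattila, Melnikov and Verdera, described in \cite[Section 8]{CMPT}. The next theorem strengthens (ii) and shows that it survives perturbations of the kernel.

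\begin{theorem}\label{thmB}
There is an open set $\GG\subset\KK$, containing every non-zero kernel with $p_K\ge0$ and every $k_t$ with
$$t<-\frac{45}{32}\qquad\text{or}\qquad t>\frac{3\sqrt3-6}{8}=-0.1004\ldots,$$
with the following property. If $K\in\GG$ and $\mu$ has linear growth, then $T_K$ is bounded in $L^2(\mu)$ if and only if the Cauchy transform is. In particular $K$ is good, and a $1$-dimensional AD-regular measure $\mu$ is uniformly rectifiable if and only if $T_K$ is bounded in $L^2(\mu)$.
\end{theorem}

The passage from the Cauchy transform to other odd kernels is due to Tolsa \cite{T1}; what is new here is the converse. Note that $-45/32>-\sqrt2$.

In contrast with (i), statement (ii) needs some hypothesis on $K$. We obtain a general obstruction from the function
$$G_K(w)=\sum_{k\ge0}\widehat{\Omega_K}(2k+1)\,w^k,$$
which is continuous for $|w|\le1$.

\begin{theorem}\label{thmC}
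If $K\in\KK$ and $G_K$ has a zero in the closed unit disc, then there is a compact purely unrectifiable set $E$ with $0<\HH^1(E)<\infty$ such that $T_K$ is bounded in $L^2(\HH^1\rest E)$.
\end{theorem}

Since $G_{k_t}(w)=(w+4t+3)/8$, this covers $-1\le t\le-1/2$. The kernels of \cite{JN} and \cite{H} correspond to zeros at $0$ and at $1$. It is tempting to conjecture that $K$ is good exactly when $G_K$ has no zero in the closed disc. This is false, even for kernels whose quotient by $x/|z|^2$ lies between two positive constants.

\begin{theorem}\label{thmD}
The conclusion of Theorem \ref{thmC} also holds for
$$K(z)=-k_{-1-\kappa}(z)=\frac{xy^2}{|z|^4}+\kappa\,\frac x{|z|^2},\qquad 0<\kappa\le\frac1{100}.$$
\end{theorem}

We do not obtain a full description of the good kernels. For $k_t$, our results do not decide the intervals $[-\frac{45}{32},-\frac{101}{100})$ and $(-\frac12,\frac{3\sqrt3-6}8]$.

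The proof of Theorem \ref{thmA} takes Theorem \ref{DL} as it stands and involves no stopping time argument. The idea is to exploit auxiliary kernels whose permutations are \emph{negative} on most triangles. The integral of the permutations of any kernel is essentially a square, so the remaining triangles must carry a fixed share of the curvature. In Section 2 we study $p_K/c^2$ as a function of the directions of the sides. Section 3 reduces Theorem \ref{thmA} to Proposition \ref{key}, which is proved in Section 4. Section 5 contains the proof of Theorem \ref{thmB}. In Section 6 we set up an iteration, modelled on \cite{JN}, which is applied in Sections 7 and 8 to prove Theorems \ref{thmC} and \ref{thmD}.

Constants denoted by $C$ may vary from line to line, and $|S|$ is the length of a set $S\subset\R$.

\section{Permutations of a general kernel: comparison with curvature}

The \emph{direction} of $u\in\C\setminus\{0\}$ is the point $u/\bar u$ of the unit circle $\T$. The vertical direction is $-1$. Any other direction can be written as $(1+is)/(1-is)$, where $s\in\R$ is its \emph{slope}. For distinct $z_1,z_2,z_3$, let $\zeta_1,\zeta_2,\zeta_3$ be the directions of
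$$u_1=z_2-z_3,\qquad u_2=z_3-z_1,\qquad u_3=z_1-z_2.$$
If $K\in\KK$, then $uK(u)$ depends only on the direction $\zeta$ of $u$, and we call it $P_K(\zeta)$. We write $a\wedge b=\operatorname{Im}(\bar ab)$, so that
$$[a_1,a_2,a_3]:=a_1\wedge a_2+a_2\wedge a_3+a_3\wedge a_1$$
is twice the signed area of a triangle. Divided differences of a function $\phi$ are denoted by $\phi[s_1,s_2]$ and $\phi[s_1,s_2,s_3]$.

\begin{lemma}\label{q}
For each $K\in\KK$ there is a continuous symmetric function $q_K$ on $\T^3$, depending quadratically on $K$, such that $\|q_K\|_\infty\le C\|K\|^2$ and
\begin{equation}\label{pq}
p_K(z_1,z_2,z_3)=q_K(\zeta_1,\zeta_2,\zeta_3)\,c(z_1,z_2,z_3)^2.
\end{equation}
For distinct directions,
\begin{equation}\label{area}
q_K(\zeta_1,\zeta_2,\zeta_3)=\frac{[P_K(\zeta_1),P_K(\zeta_2),P_K(\zeta_3)]}{[\zeta_1,\zeta_2,\zeta_3]}.
\end{equation}
For non-vertical directions with slopes $s_j$, and $\phi(s)=K(1+is)$,
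\begin{equation}\label{slope}
q_K=\frac14\prod_{j=1}^3(1+s_j^2)\,\Bigl(\phi[s_1,s_2]\,\phi[s_2,s_3]-\phi(s_2)\,\phi[s_1,s_2,s_3]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define $q_K$ by \eqref{area} for distinct directions. Since $K$ is odd, $p_K=-\sum_{j<k}K(u_j)K(u_k)$. Since $u_1+u_2+u_3=0$, we have $u_1\wedge u_2=u_2\wedge u_3=u_3\wedge u_1$. Hence
$$[P_K(\zeta_1),P_K(\zeta_2),P_K(\zeta_3)]=-(u_1\wedge u_2)\,p_K(z_1,z_2,z_3).$$
The kernel $2x/|z|^2$ has $P(\zeta)=1+\zeta$ and $p=c^2$. Dividing the identities for the two kernels gives \eqref{pq} for non-collinear points. For collinear points $u_j=t_ju$ with $t_j$ real and $t_1+t_2+t_3=0$, so $p_K=0=c$.

Next let $\phi_j=\phi(s_j)$ and $V=(s_2-s_1)(s_3-s_1)(s_3-s_2)$. As $P_K(\zeta_j)=\phi_j(1+is_j)$, the numerator in \eqref{area} is
$$\phi_1\phi_2(s_2-s_1)+\phi_2\phi_3(s_3-s_2)+\phi_3\phi_1(s_1-s_3).$$
Expanding the divided differences shows that this equals $VD$, where
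\begin{equation}\label{D}
D=\phi[s_1,s_2]\phi[s_2,s_3]-\phi_2\,\phi[s_1,s_2,s_3]=\phi_1\phi_2\phi_3\,(1/\phi)[s_1,s_2,s_3],
\end{equation}
the last expression being valid if no $\phi_j$ vanishes. The case $\phi=2/(1+s^2)$ shows that the denominator is $4V/\prod(1+s_j^2)$. This proves \eqref{slope} for distinct slopes, and its right hand side is continuous on $\R^3$ because $\phi\in C^2$. Finally, rotating $K$ only rotates the arguments of $q_K$, and any three lines can be rotated together so as to make angles at least $\pi/6$ with the vertical. This gives the continuous extension to $\T^3$ and the bound.
\end{proof}

For a non-empty open arc $U\subset\T$, let $\Sigma(U)$ be the set of triples in $\T^3$ with at least two entries in $U$.

\begin{lemma}\label{max}
If $K\in\KK$ is non-zero, then $q_K>0$ on $\Sigma(U)$ for some non-empty open arc $U$.
\end{lemma}

\begin{proof}
After a rotation and multiplication by a constant, we may assume that $\Omega_K(0)=1=\max|\Omega_K|$. For $s=\tan\theta$ we have $\phi(s)=\Omega_K(\theta)\cos\theta$, so $\phi(0)=1$ and $\phi'(0)=0$. By \eqref{slope}, for $0<|\theta|<\pi/2$,
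$$q_K(1,1,e^{2i\theta})=\frac{(1+s^2)(1-\phi(s))}{4s^2}\ge\frac{1-\cos\theta}{4\sin^2\theta}\ge\frac18.$$
Thus $q_K(1,1,\cdot)\ge1/8$ on $\T$. By uniform continuity and symmetry, a small arc about $1$ will do.
\end{proof}

\begin{rem}\label{examples}
Suppose that $\phi\ge0$, that $\{\phi>0\}$ is an interval, and that $1/\phi$ is convex there. Then $p_K\ge0$. Indeed, $D\ge0$ by \eqref{D} if no $\phi_j$ vanishes, while if, say, $\phi_2=0$, then $D=\phi_1\phi_3/((s_1-s_2)(s_3-s_2))\ge0$. Examples are $x^{2n-1}/\|z\|^{2n}$, for any norm which is $C^2$ off the origin, and $x^{-1}\phi(y/x)$, for any log-concave $\phi\in C_c^2(\R)$.
\end{rem}

\section{Reductions}

We shall describe a measure by the way its curvature is distributed among triples of directions. The limiting distributions have the following property.

\begin{definition}
A Borel probability measure $\nu$ on $\T^3$ is \emph{admissible} if
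$$Q_\nu(L):=\int q_L\,d\nu\ge0\qquad\text{for all }L\in\KK.$$
\end{definition}

The set of admissible measures is weakly compact and invariant under simultaneous rotation of the three variables. Theorem \ref{thmA} will be deduced from the next statement.

\begin{propo}\label{key}
If $\nu$ is admissible, then $\nu(\Sigma(U))>0$ for every non-empty open arc $U$.
\end{propo}

Let $\Delta_\ve$ be the set of triples in $\C^3$ whose mutual distances all exceed $\ve$, and let $c_\ve^2(\mu)=\int_{\Delta_\ve}c^2\,d\mu^3$. We need the identity of \cite{MV} for kernels whose permutations have arbitrary sign, so we recall its proof.

\begin{lemma}\label{mv}
If $L\in\KK$ and $\mu$ is finite with linear growth, then
$$\Bigl|\,\|T_{L,\ve}\mu\|_{L^2(\mu)}^2-\frac13\int_{\Delta_\ve}p_L\,d\mu^3\Bigr|\le4\|\Omega_L\|_\infty^2\,\Theta(\mu)^2\mu(\C).$$
\end{lemma}

\begin{proof}
The squared norm is the integral of $L(z_1-z_2)L(z_1-z_3)$ over the set where $|z_1-z_2|>\ve$ and $|z_1-z_3|>\ve$. By symmetry, $\Delta_\ve$ contributes $\frac13\int_{\Delta_\ve}p_L\,d\mu^3$. On the rest, $|z_2-z_3|\le\ve$, so the integrand is at most $2\|\Omega_L\|_\infty^2|z_1-z_2|^{-2}$ in modulus. Now use $\mu(B(z_2,\ve))\le\Theta(\mu)\ve$ and $\int_{|z_1-z_2|>\ve}|z_1-z_2|^{-2}d\mu(z_2)\le2\Theta(\mu)/\ve$.
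\end{proof}

\begin{lemma}\label{transfer}
Let $F$ be a continuous real function on $\T^3$ with $\int F\,d\nu>0$ for all admissible $\nu$. Then there is $k\ge1$ such that, for all finite $\mu$ with linear growth and all $\ve>0$,
$$\frac1k\,c_\ve^2(\mu)\le\int_{\Delta_\ve}F(\zeta_1,\zeta_2,\zeta_3)\,c^2\,d\mu^3+k\,\Theta(\mu)^2\mu(\C).$$
\end{lemma}

\begin{proof}
Suppose that for each integer $k$ the inequality fails for some $\mu_k$ and $\ve_k$. Then $a_k=c^2_{\ve_k}(\mu_k)$ is positive, and it is finite since $c\le2/\ve_k$ on $\Delta_{\ve_k}$. Let $\nu_k$ be the image of the probability measure $a_k^{-1}c^2\,\mu_k^3\rest\Delta_{\ve_k}$ under $(z_1,z_2,z_3)\mapsto(\zeta_1,\zeta_2,\zeta_3)$, and put $b_k=\Theta(\mu_k)^2\mu_k(\C)/a_k$. Our assumption reads
$$\int F\,d\nu_k+kb_k<\frac1k.$$
Since $F$ is bounded, $b_k\to0$. A subsequence of $\nu_k$ converges weakly to a probability measure $\nu$ with $\int F\,d\nu\le0$. By \eqref{pq} and Lemma \ref{mv},
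$$\int q_L\,d\nu_k\ge-12\|\Omega_L\|_\infty^2\,b_k\qquad\text{for each }L\in\KK.$$
Hence $\nu$ is admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{max} and Proposition \ref{key}, Lemma \ref{transfer} applies to $F=\max(q_K,0)$. Letting $\ve\to0$ gives \eqref{main}.

By the upper density theorem \cite[Theorem 6.2]{Ma}, the sets
\begin{equation}\label{Ej}
E_j=\{z\in E:\HH^1(E\cap B(z,r))\le3r\text{ for }0<r<1/j\}
\end{equation}
cover $\HH^1$-almost all of $E$, and each $\HH^1\rest E_j$ has linear growth. We have $p_K^+(\HH^1\rest E_j)<\infty$, by hypothesis in case (i), and by Lemma \ref{mv} and monotone convergence in case (ii). By \eqref{main} and Theorem \ref{DL}, each $E_j$ is rectifiable.
\end{proof}

\section{The main step}

\begin{proof}[Proof of Proposition \ref{key}]
Every real $\phi\in C_c^2(\R)$ defines a kernel $L_\phi(z)=x^{-1}\phi(y/x)$ in $\KK$, vanishing near the vertical direction, with $L_\phi(1+is)=\phi(s)$. Suppose that $\nu(\Sigma(U))=0$.

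\emph{Step 1: some arc is avoided by all three directions.} Rotate so that $U$ contains the vertical direction. There is then $R>0$ such that $\nu$-almost every triple has two entries with slopes in $[-R,R]$. Call these slopes $s_1,s_2$. Take $\psi,\chi\in C_c^\infty(\R)$ with $\psi=1$ on $[-R-1,R+1]$, and with $\chi$ positive on $I=(R+1,R+2)$ and zero elsewhere. For $\tau>0$, the function $\phi=\psi+\tau\chi$ satisfies $\phi[s_1,s_2]=0$ and $\phi(s_2)=1$. By \eqref{slope}, and by continuity if the third direction is vertical, on these triples
$$q_{L_\phi}=q_{L_\psi}-\tau H,$$
where $H=0$ unless the third direction has slope $s_3\in I$, in which case
$$H=\frac14\prod_{j=1}^3(1+s_j^2)\,\frac{\chi(s_3)}{(s_3-s_1)(s_3-s_2)}>0.$$
Admissibility gives $\tau\int H\,d\nu\le Q_\nu(L_\psi)$ for all $\tau>0$, so $H=0$ almost everywhere. Thus $\nu$-almost every triple has no entry in the arc $U'$ of directions with slope in $I$.

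\emph{Step 2: no arc can be avoided.} Rotate again, so that $U'$ contains the vertical direction. Now almost every triple has all its slopes in some fixed interval $[-S,S]$. Choose $\phi\in C_c^\infty(\R)$ equal to $(S^2+1-s^2)^{-1}$ near $[-S,S]$. There $(1/\phi)[s_1,s_2,s_3]=-1$, so $q_{L_\phi}<0$ almost everywhere by \eqref{slope} and \eqref{D}. This contradicts $Q_\nu(L_\phi)\ge0$.
\end{proof}

\begin{rem}
Apply Lemma \ref{transfer} to a continuous function $0\le F\le1$ which is positive exactly on $\Sigma(U)$. For every non-empty open arc $U$ we get
$$c^2(\mu)\le C(U)\Bigl(\int_{\{(\zeta_1,\zeta_2,\zeta_3)\in\Sigma(U)\}}c^2\,d\mu^3+\Theta(\mu)^2\mu(\C)\Bigr).$$
As $\int c^2\,d\mu(z_3)\le C\Theta(\mu)/|z_1-z_2|$, this contains the planar estimate of curvature by conical energy which Chang and Tolsa \cite{CT} proved with a corona decomposition.
\end{rem}

\section{Proof of Theorem \ref{thmB}}

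We use two forms of the non-homogeneous $T1$ theorem; see \cite{NTV1}, \cite{NTV2} and \cite[Chapter 9]{T2}. Let $K\in\KK$ and let $\mu$ have linear growth. Then $T_K$ is bounded in $L^2(\mu)$ if and only if
\begin{equation}\label{T1a}
\sup_{\ve>0}\|T_{K,\ve}(\mu\rest S)\|^2_{L^2(\mu\rest S)}\le C\mu(S)\quad\text{for all squares }S.
\end{equation}
For finite $\mu$, a sufficient condition is
\begin{equation}\label{T1b}
\sup_{\ve>0}\|T_{K,\ve}\mu\|_{L^\infty(\mu)}<\infty.
\end{equation}

Define
$$\GG=\{K\in\KK:Q_\nu(K)>0\text{ for every admissible }\nu\}.$$
This set is open, because the admissible measures form a compact set and $K\mapsto q_K$ is continuous into $C(\T^3)$. By Lemma \ref{max} and Proposition \ref{key}, it contains every non-zero $K$ with $p_K\ge0$.

Let $K\in\GG$. Lemma \ref{mv}, Lemma \ref{transfer} with $F=q_K$, and the bound $|p_K|\le Cc^2$ show that \eqref{T1a} holds if and only if $c^2(\mu\rest S)\le C\mu(S)$ for all squares $S$. This condition does not involve $K$. Since $x/|z|^2$ and $y/|z|^2$ belong to $\GG$, the operator $T_K$ is bounded exactly when the Cauchy transform is. That $K$ is good follows from Theorem \ref{DL}, applied to the intersections of the sets \eqref{Ej} with squares. The assertion on AD-regular measures follows from \cite{MMV}. It remains to prove the next lemma.

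\begin{lemma}
If $\nu$ is admissible and $Q_\nu(k_t)=0$, then $\lambda=4t+3$ satisfies $-21/8\le\lambda\le3\sqrt3/2$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\C$, let $L_{\alpha,\beta}$ be the kernel with $\Omega(\theta)=2\re(\alpha e^{3i\theta}+\beta e^{i\theta})$. Then $8k_t=L_{1,\lambda}$ and
$$P_{L_{\alpha,\beta}}(\zeta)=\alpha\zeta^2+\bar\alpha\bar\zeta+\beta\zeta+\bar\beta.$$
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\zeta_1,\zeta_2,\zeta_3$. At these three points $\zeta^2=e_1\zeta-e_2+e_3\bar\zeta$. The map $\zeta\mapsto a\zeta+b\bar\zeta$ multiplies signed areas by $|a|^2-|b|^2$, so \eqref{area} gives
$$q_{L_{\alpha,\beta}}=|\alpha e_1+\beta|^2-|\alpha e_3+\bar\alpha|^2.$$
Put $m=\int e_1\,d\nu$, $v=\int|e_1-m|^2d\nu$ and $\tau=\int\re e_3\,d\nu$. Then
$$Q_\nu(L_{1,\beta})=|m+\beta|^2+v-2-2\tau,\qquad Q_\nu(L_{i,-im})=v-2+2\tau.$$
Both are non-negative, and the first vanishes at $\beta=\lambda$. Therefore
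\begin{equation}\label{moments}
m=-\lambda,\qquad v=2+2\tau,\qquad\tau\ge0.
\end{equation}

We claim that on $\T^3$
\begin{equation}\label{walsh}
\re(e_3-2e_1)\le3\sqrt3,\qquad|e_1|^2-2\re e_3+\tfrac{33}8\re e_1\le\tfrac{631}{32}.
\end{equation}
Walsh's coincidence theorem \cite[Section 3.4]{RS} says that a symmetric polynomial which is affine in each variable takes each of its values on the closed unit polydisc at some point $(\zeta,\zeta,\zeta)$ with $|\zeta|\le1$. By the maximum principle, its real part attains its maximum over $\T^3$ on the diagonal of $\T^3$. Since $|e_1|^2=\max_{b\in\C}\re(2\bar be_1-|b|^2)$, it suffices to check both inequalities on that diagonal. With $u=\re\zeta\in[-1,1]$, the left hand sides become $4u^3-9u$ and $9+\frac{147}8u-8u^3$. They are largest at $u=-\sqrt3/2$ and $u=7/8$ respectively, and the claim follows.

Integrating \eqref{walsh} and using \eqref{moments}, we find
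$$2\lambda\le\tau+2\lambda\le3\sqrt3,\qquad\lambda^2+2-\tfrac{33}8\lambda\le\tfrac{631}{32}.$$
The second inequality is $(\lambda+\frac{21}8)(\lambda-\frac{27}4)\le0$.
\end{proof}

\section{Construction of purely unrectifiable sets}

From now on $K\in\KK$ is fixed and $T=T_K$. We call a compactly supported probability measure $\mu$ \emph{tame} if it has linear growth and $T_\ve\mu$ converges uniformly on $\spt\mu$ as $\ve\to0$. We write $T\mu$ for the limit and $N(\mu)=\sup_{\spt\mu}|T\mu|$.

\begin{propo}\label{iterate}
Let $\MM$ be a non-empty class of tame measures and let $A>0$. Suppose that for all $\mu\in\MM$ and $\delta>0$ there is $\mu'\in\MM$ such that
\begin{itemize}
\item[(a)] $\spt\mu'$ lies in the $\delta$-neighbourhood of $\spt\mu$;
\item[(b)] $\Theta(\mu')\le\max(\Theta(\mu),A)+\delta$;
\item[(c)] $N(\mu')\le N(\mu)+\delta$;
\item[(d)] $\HH^1_\delta(\spt\mu')\le A$, and the projections of $\spt\mu'$ on both coordinate axes have length at most $\delta$.
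\end{itemize}
Then $T$ is bounded in $L^2(\HH^1\rest E)$ for some compact purely unrectifiable set $E$ with $0<\HH^1(E)<\infty$.
\end{propo}

\begin{proof}
Start with $\mu_0\in\MM$ and a bounded open set $V_0\supset\spt\mu_0$. Obtain $\mu_n$ from $\mu_{n-1}$ using $\delta_n\le2^{-n}$ so small that $\spt\mu_n\subset V_{n-1}$. Then choose an open set $V_n\supset\spt\mu_n$ with $\overline{V_n}\subset V_{n-1}$, with $\HH^1_{2\delta_n}(V_n)\le A+1$, and with both projections of length at most $2\delta_n$. The compact set $X=\bigcap_nV_n$ has finite length and two null projections. Hence it is purely unrectifiable, since a rectifiable set of positive length has a null projection in at most one direction \cite[Chapter 6]{F}.

The numbers $\Theta(\mu_n)$ and $N(\mu_n)$ are bounded. A subsequence of $\mu_n$ converges weakly to a probability measure $\mu$ on $X$ with linear growth. For Lipschitz $\varphi\ge0$, set
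$$I(\mu,\varphi)=\frac12\iint K(\xi-w)\bigl(\varphi(\xi)-\varphi(w)\bigr)\,d\mu(\xi)\,d\mu(w).$$
By antisymmetry, $I(\mu_n,\varphi)=\int\varphi\,T\mu_n\,d\mu_n$. The integrand is bounded, and it is continuous off the diagonal, which is $\mu\times\mu$-null. So in the limit
\begin{equation}\label{pair}
|I(\mu,\varphi)|\le C\int\varphi\,d\mu,
\end{equation}
with $C$ independent of $\varphi$.

We now check \eqref{T1b}. Fix $z\in\spt\mu$ and $r>0$. Let $j\ge0$ be the least integer such that $R=4^jr$ satisfies $\mu(B(z,4R))\le16\mu(B(z,R))$. Then $\mu(B(z,4^kr))\le16^{k-j}\mu(B(z,R))$ for $0\le k\le j+1$. Summing over annuli,
$$|T_r\mu(z)-T_{4R}\mu(z)|\le C\sum_{k=0}^j\frac{\mu(B(z,4^{k+1}r))}{4^kr}\le C\Theta(\mu).$$
Let $B=B(z,4R)$, and let $\varphi\ge0$ be $1/R$-Lipschitz, equal to $1$ on $B(z,R)$ and supported in $B(z,2R)$. The contribution of $B\times B$ to $I(\mu,\varphi)$ is at most $C\mu(B)^2/R\le C\Theta(\mu)\int\varphi\,d\mu$ in modulus. The rest equals
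$$\int\varphi(\xi)\int_{\C\setminus B}K(\xi-w)\,d\mu(w)\,d\mu(\xi)=\bigl(T_{4R}\mu(z)+O(\Theta(\mu))\bigr)\int\varphi\,d\mu,$$
because $|\nabla K(u)|\le C|u|^{-2}$. By \eqref{pair}, $|T_{4R}\mu(z)|\le C$. Thus \eqref{T1b} holds and $T$ is bounded in $L^2(\mu)$.

By linear growth, $\mu=g\,\HH^1\rest X$ with $g$ bounded. Take for $E$ a compact subset of $X$ of positive length on which $g$ is bounded away from zero.
\end{proof}

To verify (b) we shall use the following observation. Suppose that, as $h\to0$, measures $\mu_h$ satisfy
\begin{equation}\label{growth}
\mu_h(B(z,r))\le\begin{cases}Ar,&r\le\sqrt h,\\ \mu(B(z,r+Ch))+o(1)\,r,&r>\sqrt h,\end{cases}
\end{equation}
uniformly in $z$ and $r$. Then $\Theta(\mu_h)\le\max(\Theta(\mu),A)+o(1)$.

\section{Proof of Theorem \ref{thmC}}

The construction in \cite{JN} is based on a kernel whose convolution with a disc vanishes on the disc. We use ellipses instead. That potentials of this type are linear inside an ellipse is a classical phenomenon; see \cite{CM} for its use with anisotropic energies.

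\begin{lemma}\label{ellipse}
Let $|w|<1$, $\ell(z)=z-w\bar z$ and $D=\{|\ell|\le1\}$. Let $\sigma$ be the multiple of area measure on $D$ whose mass is the diameter of $D$. Then $\Theta(\sigma)\le3$ and $|K*\sigma|\le8|G_K(w)|$ on $D$.
\end{lemma}

\begin{proof}
The semi-axes of $D$ are $a=(1-|w|)^{-1}$ and $b=(1+|w|)^{-1}$, so $\sigma$ has density $2/(\pi b)\le4/\pi$. A ball of radius $r$ meets $D$ in area at most $4rb$, whence $\Theta(\sigma)\le8/\pi$.

For $z\in D$, let $R(\theta)$ be the largest $r$ with $z-re^{i\theta}\in D$. The roots of the quadratic equation $|\ell(z)-r\ell(e^{i\theta})|^2=1$ are $R(\theta)$ and $-R(\theta+\pi)$, and their sum is $2\re(\ell(z)/\ell(e^{i\theta}))$. Using polar coordinates and the oddness of $K$,
\begin{align*}
K*\chi_D(z)&=\frac12\int_0^{2\pi}\Omega_K(\theta)\bigl(R(\theta)-R(\theta+\pi)\bigr)\,d\theta\\
&=\re\Bigl(\ell(z)\int_0^{2\pi}\frac{\Omega_K(\theta)\,d\theta}{e^{i\theta}-we^{-i\theta}}\Bigr)=2\pi\re\bigl(\ell(z)G_K(w)\bigr).\qedhere
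\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We apply Proposition \ref{iterate} with $A=3$ to the class $\MM$ of compactly supported probability measures with bounded density with respect to area. Such a measure is tame, and $T\mu=K*\mu$ is uniformly continuous on $\C$.

Fix $\mu\in\MM$ and $\delta>0$; the constants below may depend on $\mu$. Choose $|w|<1$ with $8|G_K(w)|\le\delta/2$. Partition the plane into a grid of squares of small side $h$. For each square $S$ with $\mu(S)>0$, let $\sigma_S$ be the uniform measure of mass $\mu(S)$ on the homothetic copy of $D$ which is concentric with $S$ and has diameter $\mu(S)=O(h^2)$. By scaling, the bounds of Lemma \ref{ellipse} hold for $\sigma_S$. Set $\mu_h=\sum_S\sigma_S\in\MM$.

For small $h$, condition (a) is clear. The diameters of the ellipses add up to $1$, and the ellipses lie in $O(1/h)$ rows and columns of width $O(h^2)$. This gives (d). A ball of radius $r\le h/4$ meets at most one ellipse. For all $r$ we have $\mu_h(B(z,r))\le\mu(B(z,r+2h))$, which is $O(r^2)$ when $r\ge h/4$. So \eqref{growth} holds, and with it (b).

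Let $z\in\spt\sigma_S$. Then $|T\sigma_S(z)|\le\delta/2$. The potentials at $z$ of $\mu\rest3S$, and of $\sigma_{S'}$ for the neighbours $S'$ of $S$, are $O(h)$. For every other square,
$$|T\sigma_{S'}(z)-T(\mu\rest S')(z)|\le Ch\int_{S'}\frac{d\mu(u)}{|z-u|^2},$$
since the two measures have equal mass. Summing,
$$|T\mu_h(z)-T\mu(z)|\le\delta/2+O\bigl(h\log(1/h)\bigr).$$
As $z$ is within $2h$ of $\spt\mu$, condition (c) holds for small $h$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

Let $K=xy^2/|z|^4+\kappa x/|z|^2$ with $0<\kappa\le1/100$. This kernel is odd in $x$ and even in $y$, and it equals $\kappa/x$ on the real axis. The role of the ellipse will be played by a periodic array of horizontal segments at two alternating heights. The field which each segment exerts on itself will be cancelled exactly by the field of the others.

Let $b_j=j$ for even $j\in\Z$ and $b_j=j+i/2$ for odd $j$.

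\begin{lemma}\label{array}
There is a probability density $\rho$ on $\R$, H\"older continuous of order $1/2$ and supported in $[-1/4,1/4]$, with the following property. If $\sigma$ is the sum over $j\in\Z$ of the translates of $\rho\,dx$ by $b_j$, then
\begin{equation}\label{refl}
\lim_{R\to\infty}\pv\int_{|\re(z-w)|<R}K(z-w)\,d\sigma(w)=0\qquad\text{for all }z\in\spt\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The function
$$W(x)=\sum_{j\ge1}\bigl(K(x-b_j)+K(x-b_{-j})\bigr)$$
is odd and smooth on $(-1,1)$, as the terms and their derivatives are locally $O(j^{-2})$. Both summands in
$$-\partial_xK=\frac{y^2(3x^2-y^2)}{|z|^6}+\kappa\,\frac{x^2-y^2}{|z|^4}$$
are non-negative for $|x|\ge|y|$. For $|y|=1/2$, the first decreases in $|x|\ge1/2$ and equals $44/125$ at $|x|=1$. If $|x|\le1/2$, then $|x-j|\ge1/2$ for all $j\ne0$, and one of $|x\pm1|$ is at most $1$. Hence
\begin{equation}\label{W}
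-W'\ge44/125>1/3\qquad\text{on }[-1/2,1/2].
\end{equation}

Let $\omega$ be an even probability measure on $[-1/4,1/4]$. On this interval $F=-\kappa^{-1}W*\omega$ is odd and smooth, and $F'>32$ by \eqref{W}. The function
$$M(\eta)=\frac\eta\pi\int_{-1}^1\frac{vF(\eta v)}{\sqrt{1-v^2}}\,dv,\qquad0\le\eta\le1/4,$$
is continuous and strictly increasing, with $M(0)=0$ and $M(\eta)>16\eta^2$ for $\eta>0$. So $M(\eta)=1$ for a unique $\eta\in(0,1/4)$. Define $\rho=0$ outside $[-\eta,\eta]$ and
$$\rho(\eta u)=\frac{\sqrt{1-u^2}}{\pi^2}\int_{-1}^1\frac{F(\eta u)-F(\eta v)}{u-v}\,\frac{dv}{\sqrt{1-v^2}},\qquad|u|\le1.$$
Then $\rho$ is even, non-negative and H\"older continuous of order $1/2$, and
\begin{equation}\label{airfoil}
\int\rho=M(\eta)=1,\qquad\pv\int\frac{\rho(x')}{x-x'}\,dx'=F(x)\quad\text{for }|x|\le\eta.
\end{equation}
This is the classical solution of the airfoil equation \cite[Chapter 4]{Tr}. To verify it, expand $F(\eta u)=\sum_{k\text{ odd}}a_k\mathsf T_k(u)$ in Chebyshev polynomials, with rapidly decreasing coefficients. Then $\rho(\eta u)=\pi^{-1}\sqrt{1-u^2}\sum a_k\mathsf U_{k-1}(u)$. So $\int\rho=\eta a_1/2=M(\eta)$, and the second identity follows from
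$$\pv\int_{-1}^1\frac{\sqrt{1-v^2}\,\mathsf U_{k-1}(v)}{u-v}\,dv=\pi\mathsf T_k(u).$$

The map $\omega\mapsto\rho\,dx$ sends the compact convex set of even probability measures on $[-1/4,1/4]$ to itself. It is weakly continuous: if $\omega_n\to\omega$, then $F_n\to F$ in $C^1$, so $\eta_n\to\eta$ and $\rho_n\to\rho$ uniformly. By the Schauder--Tychonoff theorem it has a fixed point. For this fixed point, \eqref{airfoil} becomes
$$\kappa\,\pv\int\frac{\rho(x')}{x-x'}\,dx'+W*\rho(x)=0,\qquad|x|\le\eta,$$
which is \eqref{refl} on the segment through $b_0$. It holds on the other segments because $\sigma$ is invariant under $z\mapsto\bar z+1+i/2$ and $K(\bar z)=K(z)$.
\end{proof}

Call a measure \emph{horizontal} if it is a finite sum $\mu=\sum_lf_l\,dx\otimes\delta_{y_l}$, where the heights $y_l$ are distinct and the densities $f_l\ge0$ are compactly supported and H\"older continuous of order $1/2$. Since $K$ is odd in $x$,
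$$T(f\,dx\otimes\delta_0)(x+iy)=\int K(u+iy)\bigl(f(x-u)-f(x)\chi_{[-1,1]}(u)\bigr)\,du,$$
where the left hand side is a principal value if $y=0$. The integrand is $O(|u|^{-1/2})$ near $0$, uniformly in $x$ and $y$. It follows that horizontal probability measures are tame. It also follows that $T\mu$ is continuous on the whole plane, with no jump across the lines. As it vanishes at infinity, it is uniformly continuous.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\MM$ be the class of horizontal probability measures with all $f_l\le1$ and $\HH^1(\spt\mu)\le3$. It is non-empty. Let $A=4\|\rho\|_\infty\ge8$. We modify a given $\mu\in\MM$ in two steps. The first shrinks the projection on the real axis but raises the densities, and the second lowers them again.

\emph{Step 1: inserting the array.} Let $\sigma_h$ be $h$ times the image of $\sigma$ under $z\mapsto hz$. Over each interval $J=[(j-\frac12)h,(j+\frac12)h)$ it has mass $h$, carried by one segment of length at most $h/2$ with density at most $\|\rho\|_\infty$. Replace each $f_l\,dx\otimes\delta_{y_l}$ by the translate by $iy_l$ of $f_l(\re w)\,d\sigma_h(w)$. The mass over each $J$ changes by $O(h^{3/2})$, where constants may depend on $\mu$. After multiplication by a factor $1+O(\sqrt h)$ we obtain a horizontal probability measure $\mu_h$, with densities at most $A/2$ and support within $h$ of $\spt\mu$.

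For small $h$, a ball of radius $r\le\sqrt h$ meets at most one of the arrays, and so has measure at most $Ar$. A larger ball lies over $O(r/h)$ intervals $J$. Thus \eqref{growth} holds.

We claim that $N(\mu_h)\le N(\mu)+o(1)$. Let $f$ be one of the $f_l$, and let $z\in\spt\sigma_h$ with $x=\re z\in\spt f$. By \eqref{refl} and by oddness, respectively,
\begin{align*}
T(f\sigma_h)(z)&=\sum_J\int_{\re w\in J}K(z-w)\bigl(f(\re w)-f(x)\bigr)\,d\sigma_h(w),\\
T(f\,dx)(x)&=\sum_J\int_JK(x-x')\bigl(f(x')-f(x)\bigr)\,dx',
\end{align*}
with the sums taken symmetrically about the interval containing $x$. That interval and its two neighbours contribute $O(\sqrt h)$ to each sum. Any other $J$ is at distance $d\ge h$ from $x$, and both measures have mass $h$ over it. So the corresponding terms differ by at most
$$Ch\bigl(h\,d^{-3/2}+h^{1/2}d^{-1}\bigr),$$
and the second summand is needed only if $J$ meets $\spt f$. Therefore
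$$|T(f\sigma_h)(z)-T(f\,dx)(x)|\le C\sqrt h\,\log(1/h).$$
Moreover, the potential of each array converges to that of the line it replaces, uniformly on compact sets disjoint from that line. Hence $T\mu_h(z)=T\mu(\re z+iy_l)+o(1)$ uniformly for $z$ in the $l$-th part of $\spt\mu_h$. Since $\re z+iy_l\in\spt\mu$, the claim follows.

Finally, if $S\subset\R$ is compact, the intervals $J$ which meet $S$ have total length $|S|+o(1)$. So
$$|S\cap\re(\spt\sigma_h)|\le|S|/2+o(1).$$
For small $h$ we conclude that $\HH^1(\spt\mu_h)\le2$ and $|\re(\spt\mu_h)|\le\frac23|\re(\spt\mu)|$.

\emph{Step 2: splitting into layers.} Fix such an $h$ and let $h'$ be much smaller. Write each density $f$ of $\mu_h$ as the finite sum
$$f=\sum_{m\ge0}f^{(m)},\qquad f^{(m)}=\min\bigl((f-m)_+,1\bigr),$$
and move the layer $f^{(m)}$ upwards by $mh'$. The result $\mu'$ is a horizontal probability measure with densities at most $1$. Its support is within $O(h')$ of $\spt\mu_h$ and has the same projection on the real axis. Since $\spt f^{(0)}=\spt f$ and
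$$\sum_{m\ge1}|\spt f^{(m)}|\le\sum_{m\ge1}|\{f\ge m\}|\le\int f,$$
we have $\HH^1(\spt\mu')\le2+1$. Thus $\mu'\in\MM$.

The potential of each layer is uniformly continuous, so $T\mu'\to T\mu_h$ uniformly on $\C$ as $h'\to0$. Hence $N(\mu')\le N(\mu_h)+o(1)$. A ball of radius at most $\sqrt{h'}$ meets only layers coming from a single $f\le A/2$. So \eqref{growth} holds with $\mu'$, $\mu_h$ and $h'$ in place of $\mu_h$, $\mu$ and $h$.

Together, the two steps produce a measure in $\MM$ satisfying (a), (b) and (c) of Proposition \ref{iterate} with any prescribed tolerance, and they multiply the length of the projection on the real axis by at most $2/3$. Given $\delta>0$, choose $n\ge1$ with $3(2/3)^n\le\delta$ and repeat them $n$ times with tolerance $\delta/n$. The final measure also satisfies (d), since its support has length at most $3$ and projects onto a finite subset of the imaginary axis. Proposition \ref{iterate} completes the proof.
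\end{proof}

\end{document}
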